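# Sterile Insect Control of Inaccessible Areas: Localized Feedback and the Exact Cost of Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the elimination of a mosquito population by the Sterile Insect Technique when releases and measurements are possible in only part of the habitat. The population obeys a sex-structured reaction-diffusion model, with or without Allee effect. We first show that releases on an arbitrarily small region, proportional to a single trap count taken on an arbitrarily small region, make the mosquito-free equilibrium globally exponentially stable once the gain is large enough. Every rate below the natural mortality rates is attained. Diffusion may be anisotropic and vary in space and time, and the releases may be impulsive, saturated and based on sparse measurements. We then determine the exact exponential growth of the critical gain with the depth of the inaccessible area, in rectangular habitats with an accessible region of any shape. With an Allee effect, the exponent depends only on the dispersal lengths of females and sterile males. Without Allee effect it is strictly larger, and involves the growth rate of the wild population.

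## 1 Introduction

Dengue, chikungunya and Zika are fought mainly by acting on the *Aedes* mosquitoes that transmit them. The Sterile Insect Technique (SIT) does so without insecticide: sterilized males are released, and the females that mate with them have no offspring [13]. In the field, forests, ravines and private land are often out of reach. Mosquitoes breed there, but they can be neither counted nor treated.

Feedback design for SIT is well developed for models without space. Bliman, Cardona-Salgado, Dumont and Vasilieva [9] proposed a method in two steps. One first observes that the wild population is dominated by a stable monotone linear system whenever the proportion of fertile males is small. One then sizes the releases so that the sterile males exceed a multiple of a linear upper estimate of that population, computed from an earlier measurement. They also saturated this law by a constant release. Backstepping, linear and observer-based laws were obtained later, see [1, 3, 8, 11].

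For spatial models, most results concern open-loop releases: barriers [4], moving release zones [5, 18], a diffusive version of the model of [9] studied in [14], and a two-patch model with one inaccessible patch [10]. The closest result to ours is due to Agbo Bidi, Almeida and Coron [2, Theorem 4.2]. They globally stabilize a reaction-diffusion model with Allee effect by a state feedback that acts on the *whole* habitat, assuming that wild and sterile males have the same constant diffusivity. Their conclusion raises the case of a control acting only on a subdomain, and that of variable or anisotropic diffusion. To our knowledge, stabilization from a subdomain has remained open. Regional stabilization has been studied for epidemic systems under a principal eigenvalue condition [7], but there the control does not itself disperse.

In this paper, we carry the method of [9] over to this problem and answer two questions.

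- *Is stabilization from a subregion possible?* It always is, in a bounded connected habitat. One scalar measurement suffices, with no condition on the size or position of the release and trapping regions (Theorems 1 and 2).
- *Which gain does it require?* Consider a large rectangular habitat whose most remote point lies at distance $R$ from the accessible region. The critical gain of the proportional law based on female counts is
$$\exp\left[(1+o(1))\,R\left(\sqrt{\frac{\lambda+\mu_F}{D_F}}+\sqrt{\frac{\lambda+\mu_S}{D_S}}\right)\right],$$
where $\mu_F,\mu_S$ and $D_F,D_S$ are the mortalities and diffusivities of females and sterile males. Here $\lambda=0$ under any sufficiently mild Allee effect, while without Allee effect $\lambda$ is the intrinsic growth rate of the population (Theorem 3).

The paper is organized as follows. Section 2 presents the model. Section 3 proves stabilization by localized feedback, and Section 4 adds saturation. The critical gain is determined in Section 5 and evaluated on an example in Section 6. Section 7 concludes, and a Liouville-type lemma is proved in the Appendix.

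**Notations.** The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $B(x,R)$ is an open ball. The letters $c,C$ denote positive constants that may change from line to line.

## 2 A spatial sex-structured entomological model

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz open set. The state $X=(E,F,M,S)$ consists of the densities of the aquatic phase, females, wild males and sterile males. It obeys

$$
\begin{aligned}
\partial_tE&=\beta F\Big(1-\frac EK\Big)Q-\mu_EE,\qquad Q:=\frac{M}{\alpha+M+\gamma S},\\
\partial_tF&=\operatorname{div}(A_F\nabla F)+\nu_FE-\mu_FF,\\
\partial_tM&=\operatorname{div}(A_M\nabla M)+\nu_ME-\mu_MM,\\
\partial_tS&=\operatorname{div}(A_S\nabla S)+u-\mu_SS,
\end{aligned}\tag{1}
$$

with no-flux boundary conditions. The control is the release density $u\ge0$. We set $Q=0$ where its denominator vanishes.

| Parameter | Description | Assumption |
|---|---|---|
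| $\beta,\ \gamma$ | Oviposition rate, fitness of sterile males | positive |
| $\nu_F,\nu_M$ | Emergence rates | positive |
| $\mu_E$ | Exit rate from the aquatic phase | $\mu_E>\nu_F+\nu_M$ |
| $\mu_F,\mu_M,\mu_S$ | Adult death rates | positive |
| $\alpha$ | Strength of the Allee effect | $\alpha\ge0$ |
| $K(x)$ | Carrying capacity | measurable, between two positive constants |
| $A_j(t,x)$ | Diffusion matrices | measurable, bounded, uniformly elliptic |

*Table 1: Parameters of model (1).*

The model of [2] is the case of constant scalar diffusions and $\alpha>0$.

Let $P_j(t,s)$ be the evolution operator of $\partial_t-\operatorname{div}(A_j\nabla\cdot)$ with no-flux condition. It is positive and preserves integrals and constants, so it is a contraction of every $L^r$. It satisfies the Nash estimate (see [12])
$$\|P_j(t,s)\varphi\|_\infty\le C_0\max\{1,(t-s)^{-d/2}\}\,\|\varphi\|_1.\tag{2}$$
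By Poincaré's inequality, solutions of mean zero decay exponentially in $L^2$. Using (2) on the first and last unit of time, we see that $P_j(t,s)\varphi$ differs from its mean by at most $Ce^{-c(t-s)}\|\varphi\|_1$ when $t-s\ge2$. Hence there exists $T_*\ge1$ such that
$$P_j(t,s)\varphi\ge\frac{\|\varphi\|_1}{2|\Omega|}\qquad\text{for }\varphi\ge0,\ t-s\ge T_*.\tag{3}$$

A *solution* is a nonnegative $X$, locally bounded in time with values in $L^1(\Omega)^4$, that satisfies the first equation of (1) for almost every $x$ and the other three in Duhamel form. Our estimates hold for every solution. For the control laws used below, the standard contraction argument gives a unique global solution whenever $X(0)$ is bounded and $\alpha+\operatorname{ess\,inf}(M+S)(0)>0$.

Denote by $\mathcal E,\mathcal F,\mathcal M$ the integrals of $E,F,M$ over $\Omega$, and put
$$W:=\mathcal E+\mathcal F,\qquad V:=W+\mathcal M,\qquad \mathcal B:=\beta\int_\Omega FQ,\qquad \underline S(t):=\operatorname*{ess\,inf}_\Omega S(t).$$
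Let $\mu_-$ and $\mu_+$ be the smallest and the largest of $\mu_E,\mu_F,\mu_M$, and let $\mu_0:=\min\{\mu_E-\nu_F-\nu_M,\mu_F,\mu_M\}$. Integrating (1) gives
$$\dot{\mathcal E}\le\mathcal B-\mu_E\mathcal E,\qquad \dot{\mathcal F}=\nu_F\mathcal E-\mu_F\mathcal F,\qquad \dot{\mathcal M}=\nu_M\mathcal E-\mu_M\mathcal M,\qquad \mathcal B\le\beta\mathcal F.\tag{4}$$
In particular,
$$\dot V\le\mathcal B-\mu_0V,\qquad \dot V\le\beta V,\qquad \dot W\le\beta W.\tag{5}$$

**Lemma 1.** *Let $0<a'<\mu_-$. There exists $C_1\ge1$, depending only on $a'$ and the vital rates, such that for any control and any $t\ge s\ge0$,*
$$V(t)\le C_1e^{-a'(t-s)}V(s)+C_1\min\Big\{\int_s^t\mathcal B,\ \int_s^t\mathcal E\Big\}.\tag{6}$$
*Moreover, for each solution there exists $t_0\ge0$ such that*
$$V(t)\le2C_1e^{-a't}V(0)\ \text{ for }t\le t_0,\qquad V(t)\le2C_1\|K\|_1\ \text{ for }t\ge t_0.\tag{7}$$

*Proof of Lemma 1.* System (4) can be read in two ways. We may regard $\mathcal B$ as an input. We may also replace $\mathcal B$ by $\beta\mathcal F$ and regard $\nu_F\mathcal E,\nu_M\mathcal E$ as inputs. In both cases the comparison system has a triangular Metzler matrix with eigenvalues $-\mu_E,-\mu_F,-\mu_M$, and variation of constants gives (6).

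The birth term is nonpositive where $E\ge K$, so $E(t)\le K+e^{-\mu_Et}E(0)$. With (4), and after enlarging $C_1$, this gives $V(t)\le C_1(e^{-a't}V(0)+\|K\|_1)$. Take for $t_0$ the first time at which $e^{-a't}V(0)\le\|K\|_1$. ∎

## 3 Elimination by localized feedback control

Fix a bounded release profile $\chi\ge0$ with $\int_\Omega\chi=1$, and bounded trap weights $w_F,w_M\ge0$ with $\int_\Omega(w_F+w_M)>0$. Their supports are arbitrary. The only measurement is
$$y(t):=\int_\Omega\big(w_FF(t)+w_MM(t)\big).$$
Given a gain $k>0$ and a capacity $\bar\Lambda\in(0,+\infty]$, we consider the continuous law
$$u(t,x)=\min\{\bar\Lambda,ky(t)\}\,\chi(x).\tag{8a}$$
We also consider impulsive releases of period $\tau$, with one measurement every $p$ releases:
$$S(n\tau^+)=S(n\tau)+\tau\min\big\{\bar\Lambda,\,ky(p\tau\lfloor n/p\rfloor)\big\}\chi,\qquad u=0\text{ between releases}.\tag{8b}$$
Let $h:=1$ for (8a) and $h:=p\tau$ for (8b). In both cases, for $t\ge h$, the number of males released during $(t,t+h]$ is at least
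$$h\min\Big\{\bar\Lambda,\ k\inf_{[t-h,t+h]}y\Big\}.\tag{9}$$

### 3.1 Principle of the method

We follow the two steps of [9], with one difference. There, the proportion of fertile males is kept small at all times. This cannot be done here, because insects need time to reach the traps and sterile males need time to reach the insects. We shall let the bound fail during one interval of fixed length in each long time window.

#### 3.1.1 Step 1 – Bounding the births by the sterile population level

The following result replaces the pointwise ratio of fertile to sterile males by one that involves only their total number $\mathcal M$.

**Proposition 1.** *There exists $C_2$, depending only on $C_0,d,\beta,\nu_F$, such that for all $t\ge1$ with $\alpha+\gamma\underline S(t)>0$,*
$$\mathcal B(t)\le C_2\,W(t-1)\left(\frac{\mathcal M(t)}{\alpha+\gamma\underline S(t)}\right)^{1/d}.\tag{10}$$

*Proof of Proposition 1.* Let $d'\in(1,\infty]$ be the exponent conjugate to $d$. Since $Q\le1$, we have $Q\le Q^{1/d}\le\big(M/(\alpha+\gamma\underline S)\big)^{1/d}$. Hölder's inequality gives
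$$\mathcal B\le\beta\|F\|_{d'}\big(\mathcal M/(\alpha+\gamma\underline S)\big)^{1/d}.$$
By (2) and interpolation, $P_F(t,s)$ maps $L^1$ to $L^{d'}$ with norm at most $C_0^{1/d}(t-s)^{-1/2}$ for $t-s\le1$. Therefore
$$\|F(t)\|_{d'}\le C_0^{1/d}\Big(\mathcal F(t-1)+2\nu_F\sup_{[t-1,t]}\mathcal E\Big),$$
and the supremum is at most $e^\beta W(t-1)$ by (5). ∎

#### 3.1.2 Step 2 – Obtaining a sterile population level from localized releases

**Lemma 2.** *Let $T_0:=2T_*+2h$. There exists $c_1>0$, independent of $k,\bar\Lambda,\alpha,K$, such that under (8a) or (8b), for all $s\ge0$ and $t\ge s+T_0$,*
$$\underline S(t)\ge c_1\min\Big\{\bar\Lambda,\ ke^{-\mu_+(t-s)}\int_s^{t-T_0}\mathcal E\Big\}.$$

*Proof of Lemma 2.* Let $t'\in[t-T_*-2h,\,t-T_*]$. In Duhamel's formulas for $F(t')$ and $M(t')$, keep only the adults that emerged during $[s,t-T_0]$. As $t-T_0\le t'-T_*$, estimate (3) applies to them, and
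$$y(t')\ge\frac{\nu_F\|w_F\|_1+\nu_M\|w_M\|_1}{2|\Omega|}\,e^{-\mu_+(t-s)}\int_s^{t-T_0}\mathcal E.$$
By (9), this bounds from below the number $N$ of males released during $(t-T_*-h,\,t-T_*]$. A second use of (3) gives $\underline S(t)\ge e^{-\mu_S(T_*+h)}N/(2|\Omega|)$. ∎

### 3.2 Stabilization result

**Theorem 1 (Stabilization from arbitrary release and trapping regions).** *Let $\bar\Lambda=+\infty$ and $0<a<\min\{\mu_-,\mu_S\}$. There exists $k_*$, independent of $\alpha$ and $K$, with the following property. For each $k\ge k_*$ and $r\in[1,\infty]$ there exists $C$ such that every solution of (1) under (8a) or (8b) satisfies*
$$\|X(t)\|_r\le Ce^{-at}\|X(0)\|_r,\qquad t\ge0.\tag{11}$$
*The total number of released males is at most $CV(0)$.*

No control achieves a rate larger than $\min\{\mu_-,\mu_S\}$. Indeed, when $E(0)\le K$ all source terms in (1) are nonnegative, so no compartment empties faster than its own exit rate.

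*Proof of Theorem 1.* Fix $a'\in(a,\mu_-)$, take $C_1$ from Lemma 1, and choose $T>0$ such that
$$4C_1^2e^{(\beta+a')T_0}e^{-a'T}\le e^{-aT}.$$
For later use we allow any $\bar\Lambda$, and show that for $k_*$ large enough,
$$k\ge k_*\ \text{ and }\ k_*V(s)\le\bar\Lambda\quad\Longrightarrow\quad V(s+T)\le e^{-aT}V(s).\tag{12}$$
By (5) we may assume $v:=V(s)>0$.

• 1. Let $t_1$ be the largest time in $[s,s+T]$ such that $\int_s^{t_1}\mathcal E\le e^{-a'T}v$. By (6), $V(t_1)\le2C_1e^{-a'(t_1-s)}v$. Put $t_2:=\min\{t_1+T_0,s+T\}$. By (5),
$$V(t_2)\le2C_1e^{(\beta+a')T_0}e^{-a'(t_2-s)}v.$$
If $t_2=s+T$, this proves (12).

• 2. Otherwise $t_2=t_1+T_0$ and $\int_s^{t_1}\mathcal E=e^{-a'T}v$. For $t\in[t_2,s+T]$, Lemma 2 gives
$$\underline S(t)\ge c_1k_*e^{-(\mu_++a')T}v.$$
For these times, $W(t-1)$ and $\mathcal M(t)$ are at most $e^{\beta T}v$. Hence (10) yields $\mathcal B(t)\le C_Tk_*^{-1/d}v$, with $C_T$ independent of $k_*,s,\alpha,K$. Applying (6) on $[t_2,s+T]$, we get
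$$V(s+T)\le\Big(\tfrac12e^{-aT}+C_1TC_Tk_*^{-1/d}\Big)v.$$
This proves (12) for large $k_*$.

• 3. Iterating (12), and using (5) between multiples of $T$, we obtain
$$V(t)\le Ce^{-at}V(0).\tag{13}$$
Since $y\le CV$, the total release is at most $CV(0)$. Since $\chi$ is bounded and $a<\mu_S$, Duhamel's formula gives (11) for the component $S$.

• 4. Assume $X(0)\in L^r$. Let $N_E(t):=\sup_{s\le t}e^{as}\|E(s)\|_r$, and define $N_F$ likewise. Both are finite, by comparison with the linear system in which the birth term is $\beta F$. The first equation of (1) gives
$$N_E\le\|E(0)\|_r+\frac{\beta}{\mu_E-a}N_F.$$
In Duhamel's formula for $F$, use the $L^r$ contraction on the last $\eta$ units of time, and (2) with (13) before. This gives
$$N_F\le\|F(0)\|_r+\nu_F\eta N_E+C_\eta V(0).$$
For $\eta<(\mu_E-a)/(\beta\nu_F)$, the two inequalities imply $N_E+N_F\le C\|X(0)\|_r$. The equation for $M$ then completes the proof of Theorem 1. ∎

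## 4 Mixed control strategies

Proportional releases are needlessly large when the population is abundant. As in [9], we therefore use the smaller of the feedback value and a constant one.

**Theorem 2 (Stabilization with bounded capacity).** *Let $a,k_*,C_1$ be as in Theorem 1 and its proof. The conclusions of Theorem 1 remain true for every $\bar\Lambda\ge2C_1k_*\|K\|_1$.*

The required capacity does not depend on the initial state, and the convergence rate is unchanged.

*Proof of Theorem 2.* By (7), $V(t)\le2C_1e^{-at}V(0)$ up to time $t_0$, and $k_*V(s)\le\bar\Lambda$ for all $s\ge t_0$. Iterating (12) from $t_0$ gives (13). The rest of the proof of Theorem 1 applies unchanged. ∎

## 5 Critical gain for a large inaccessible area

Let $d\le3$, let $\Pi=\prod_{i=1}^d(0,a_i)$, and let $\omega_1\subset\Pi$ be any nonempty open set such that
$$\ell:=\max_{\xi\in\overline\Pi}\operatorname{dist}(\xi,\omega_1)>0.$$
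For $L\ge1$, the habitat is $\Omega=L\Pi$ and the accessible region is $\omega=L\omega_1$. The inaccessible area thus has depth $L\ell$. We take $K$ and $A_j=D_jI$ constant, and use the law
$$u(t,x)=k\,\frac{\mathbf 1_\omega(x)}{|\omega|}\int_\omega F(t).\tag{14}$$

The region $E\le K$ is invariant. We call $k$ *stabilizing* if there exist $C,a>0$ such that (11) holds with $r=1$ for every solution in this region. Let $k^{crit}(L)$ be the supremum of the gains that are not stabilizing. It is finite by Theorem 1.

For $\lambda\ge0$, define
$$\mathcal N(\lambda):=\frac{\beta\nu_F}{(\lambda+\mu_E)(\lambda+\mu_F)},\qquad q_j(\lambda):=\sqrt{\frac{\lambda+\mu_j}{D_j}},\qquad g(\lambda):=q_F(\lambda)+q_S(\lambda).$$
We assume that the basic offspring number $\mathcal N(0)$ exceeds 1. The *intrinsic growth rate* is the number $\sigma>0$ such that $\mathcal N(\sigma)=1$.

**Theorem 3 (Exact exponent of the critical gain).** *There exists $\alpha_0>0$, depending only on $d$, the vital rates and the diffusivities, such that the following holds.*

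- *If $0<\alpha\le\alpha_0K$, then*
$$\lim_{L\to\infty}\frac{\ln k^{crit}(L)}{L\ell}=g(0).$$
*Moreover, for each $\varepsilon>0$ and $L$ large, every gain $k\le e^{L(\ell g(0)-\varepsilon)}$ leaves a positive equilibrium.*
- *If $\alpha=0$, then*
$$\lim_{L\to\infty}\frac{\ln k^{crit}(L)}{L\ell}=g(\sigma).$$

The two terms of $g$ measure the attenuation of the females on their way to the traps, and of the sterile males on their way back. Without Allee effect, an arbitrarily small population keeps growing during this round trip, which explains the shift from $0$ to $\sigma$. Some upper bound on $\alpha/K$ is needed, since a strong enough Allee effect eliminates the population without control.

Throughout this section, functions on $\Omega$ are extended to $\mathbb R^d$ by successive even reflections. The operator $P_j(t):=P_j(t,0)$ then becomes convolution with $(4\pi D_jt)^{-d/2}e^{-|x|^2/(4D_jt)}$. In particular, $C_0$ and $C_2$ can be chosen independent of $L\ge1$.

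Let $\tilde\omega_1$ be the extension of $\omega_1$, let $Z$ be its closure, and put $d_Z:=\operatorname{dist}(\cdot,Z)$. On $\overline\Pi$, this function equals $\operatorname{dist}(\cdot,\omega_1)$. Since $\omega_1$ is open, compactness gives
$$\inf_{\xi\in\mathbb R^d}\big|\tilde\omega_1\cap B(\xi,d_Z(\xi)+\varepsilon)\big|>0\qquad\text{for every }\varepsilon>0.\tag{15}$$
All terms $o(L)$ below are independent of the gain and of the solution.

### 5.1 Gains above the threshold are stabilizing

*Proof of Theorem 3, upper bounds.* Put $\lambda:=0$ if $\alpha>0$, and $\lambda:=\sigma$ if $\alpha=0$. Fix $\varepsilon>0$, and let $k\ge e^{L(\ell g(\lambda)+\varepsilon)}$. As $E\le K$, we have
$$\dot{\mathcal E}\ge-\mu_E\mathcal E,\qquad \dot W\ge-\mu_+W,\qquad \dot V\ge-\mu_+V.\tag{16}$$

• 1. For $j\in\{F,S\}$, let $T_j:=L\ell/(2D_jq_j(\lambda))$. Then
$$\frac{(L\ell)^2}{4D_jT_j}=(\lambda+\mu_j)T_j=\frac{L\ell q_j(\lambda)}2.$$
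By (15) and the Gaussian formula, for $s\in[T_j,T_j+1]$,
$$e^{-\mu_js}P_j(s)\mathbf 1_\omega\ge e^{\lambda T_j-L\ell q_j(\lambda)-o(L)}\quad\text{on }\Omega.$$
Duhamel's formula and the symmetry of $P_F$ give
$$\int_\omega F(t+T_F)\ge e^{-\mu_FT_F}\int_\Omega F(t)\,P_F(T_F)\mathbf 1_\omega,$$
$$S(t)\ge\frac k{|\omega|}\int_{T_S}^{T_S+1}e^{-\mu_Ss}P_S(s)\mathbf 1_\omega\Big(\int_\omega F(t-s)\Big)ds.$$
Put $T:=T_F+T_S+2$. By (4) and (16), $\mathcal F\ge cW(t-T)$ on $[t-T+1,t-T+2]$. Combining these estimates, we obtain for large $L$
$$\underline S(t)\ge e^{\varepsilon L/2}\,e^{\lambda T}\,W(t-T),\qquad t\ge T.\tag{17}$$

• 2. Assume $\alpha=0$. By (4) and $\mathcal N(\sigma)=1$, the quantity $U:=\mathcal E+\beta\mathcal F/(\sigma+\mu_F)$ satisfies $\dot U\le\sigma U$. Hence $W(t-1)\le Ce^{\sigma T}W(t-T)$.

If $W(t-1)=0$, then $\mathcal B(t)=0$. Otherwise (10), (16) and (17) give, for large $L$ and $t\ge T$,
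$$\mathcal B(t)\le Ce^{-\varepsilon L/(2d)}\,W(t-1)^{1-1/d}\mathcal M(t)^{1/d}\le\frac{\mu_0}2V(t).$$
By (5), $V(t)\le C_Le^{-\mu_0t/2}V(0)$. Then $\|S\|_1$ decays exponentially as well, and $k$ is stabilizing.

• 3. Assume $\alpha>0$. By (10) and (16), $\mathcal B\le CV^{1+1/d}$ for $t\ge1$. So there exists $v_0>0$, independent of $L$, such that $\mathcal B\le\mu_0V/2$ whenever $t\ge1$ and $V\le v_0$. In particular, the condition $V\le v_0$ is forward invariant after time 1.

Take $t_0$ from (7), with $a'=\mu_-/2$. After $t_0$ we have $V\le2C_1K|\Omega|=O(L^d)$. Choose $T_1\ge1$, with $T_1=O(\ln L)$, such that $2C_1K|\Omega|e^{-\mu_MT_1}\le v_0/2$. By (4) and (16),
$$\mathcal M(t)\le\frac{v_0}2+\frac{\nu_M}{\mu_M}e^{\mu_+T_1}W(t),\qquad t\ge t_0+T_1.$$
At such times, $V(t)>v_0$ therefore implies $W(t)\ge e^{-o(L)}$.

Now let $t\ge t_0+T_1+T$. If $V(t-T)\le v_0$, then $V(t)\le v_0$. If not, (17) gives $\underline S(t)\ge e^{\varepsilon L/3}$, and (10) gives $\mathcal B(t)\le CLe^{-\varepsilon L/(3d)}V(t)$. In both cases $\mathcal B(t)\le\mu_0V(t)/2$ for large $L$.

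Thus $V$ obeys the exponential bound (7) up to $t_0$, grows by a factor at most $e^{\beta(T_1+T)}$ during the next $T_1+T$ units of time, and then decays at rate $\mu_0/2$. Hence $k$ is stabilizing. ∎

### 5.2 Populations hidden from the traps

For the lower bounds, we construct populations that live deep in the inaccessible area and send few females to the traps.

Fix $\lambda\ge0$ and write $q_j=q_j(\lambda)$. Let $G_j$ be the Green function of $\lambda+\mu_j-D_j\Delta$ on $\mathbb R^d$. It is positive, with integral $1/(\lambda+\mu_j)$. The classical asymptotics of Bessel functions give, as $|x|\to\infty$,
$$\ln G_j(x)=-(q_j+o(1))|x|,\qquad \nabla\ln G_j(x)=-q_j\frac x{|x|}+o(1).\tag{18}$$
For bounded $E\ge0$, put $F[E]:=\nu_FG_F*E$ and $M[E]:=\nu_MG_M*E$. For $0<\rho<\ell$, define
$$\theta:=e^{L\rho q_S},\qquad S^*:=\theta\,G_S*\mathbf 1_{L\tilde\omega_1}.$$
By (15) and (18), uniformly in $\xi$,
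$$\ln S^*(L\xi)=Lq_S\big(\rho-d_Z(\xi)\big)+o(L).\tag{19}$$

**Lemma 3.** *Let $E\in C(\overline\Omega)$ be nonnegative, nonzero, and bounded independently of $L$. Assume that $F=F[E]$ and $M=M[E]$ satisfy $(\lambda+\mu_E)E\le\beta FM/(\gamma S^*)$. Then, uniformly in $E$,*
$$\frac{\theta|\omega|}{\int_\omega F}\ge e^{L\rho g(\lambda)-o(L)}.$$

*Proof of Lemma 3.* Fix $0<\rho'<\rho$ and $0<q<q_F$, and let $x_0\in\omega$. The functions $F,M$ are bounded independently of $L$. By (19), $E/F\to0$ uniformly on $B(x_0,L\rho')$. So $\Delta F\ge q^2F$ on this ball for large $L$.

Let $I(x)$ be the average of $e^{q\zeta\cdot(x-x_0)}$ over unit vectors $\zeta$. It satisfies $\Delta I=q^2I$ and $I(x_0)=1$, and equals $e^{L\rho'q-o(L)}$ on the boundary of the ball. The maximum principle gives $F(x_0)\le e^{-L\rho'q+o(L)}$. Let $\rho'\to\rho$ and $q\to q_F$. ∎

### 5.3 Existence of positive equilibria with Allee effect

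*Proof of Theorem 3, lower bound for $\alpha>0$.* Take $\lambda=0$.

• 1. Since $\mathcal N(0)>1$, there exist $R>0$ and $\varepsilon_0\in(0,1)$ such that
$$(1-\varepsilon_0)^2\beta\nu_F\ge\mu_E\big(\mu_F+dD_FR^{-2}\big).$$
Define $\varphi(x):=\varepsilon_0K\prod_i\cos(x_i/R)$ on the cube $\{|x_i|\le\pi R/2\}$, and $\varphi:=0$ outside. Then $-\Delta\varphi\le dR^{-2}\varphi$ in the sense of distributions, so $F[\varphi]\ge\nu_F\varphi/(\mu_F+dD_FR^{-2})$. Also, $M[\varphi]\ge c_0K$ on the cube, for some $c_0>0$.

Set $\alpha_0:=\varepsilon_0c_0/2$. Suppose that $E\ge\varphi$, that $\alpha\le\alpha_0K$, and that $\gamma S\le\alpha_0K$ on the cube. Then the fraction $Q$ formed with $M[E]$ and $S$ is at least $1-\varepsilon_0$ on the cube, and
$$\beta F[E]\,(1-\varphi/K)\,Q\ge\mu_E\varphi.\tag{20}$$

• 2. Choose $\rho<\ell$ with $\rho g(0)>\ell g(0)-\varepsilon$, and $\xi_0\in\Pi$ with $d_Z(\xi_0)>\rho$. Translate $\varphi$ so that its cube is centred at $L\xi_0$. For large $L$ the cube lies in $\Omega$, and $\gamma S^*\le\alpha_0K$ on it by (19).

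On the convex set $\mathcal C:=\{E\in C(\overline\Omega):\varphi\le E\le K\}$, define
$$S[E]:=\min\Big\{1,\frac{k\int_\omega F[E]}{\theta|\omega|}\Big\}S^*,\qquad \Phi(E):=\frac{K\beta F[E]Q}{\beta F[E]Q+\mu_EK},$$
where $Q$ is formed with $M[E]$ and $S[E]$. By (20), $\Phi$ maps $\mathcal C$ into itself. It is continuous, and it is compact because $F[E]$ and $M[E]$ are uniformly Lipschitz. Schauder's theorem gives a fixed point $E$, which satisfies $\beta F[E](1-E/K)Q=\mu_EE$.

• 3. Let $k\le e^{L(\ell g(0)-\varepsilon)}$. If the minimum defining $S[E]$ were equal to 1, Lemma 3 would give $k\ge e^{L\rho g(0)-o(L)}$. This is false for large $L$. Hence $S[E]$ is the stationary sterile density produced by (14), and $(E,F[E],M[E],S[E])$ is a positive equilibrium of the closed loop. In particular, $k$ is not stabilizing. ∎

### 5.4 Existence of growing modes without Allee effect

Let $\alpha=0$. Near the origin, the closed loop is approximated by the system with $K=\infty$, which is homogeneous of degree one. We look for solutions of that system that grow like $e^{\lambda t}$, with $\lambda$ close to $\sigma$, and satisfy the hypotheses of Lemma 3. The difficulty is to bound their profile independently of $L$. We do so by a compactness and Liouville argument, in the spirit of [17].

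Two published results will be used.

- **Fixed points in cones** [6, §12]. Let $\Psi$ be a completely continuous self-map of the cone of nonnegative functions in $C(\overline\Omega)$, and let $0<r_0<1$. Assume that $E\ne s\Psi(E)$ for $\|E\|_\infty=r_0$ and $s\in[0,1]$, and that $E\ne\Psi(E)+s$ for $\|E\|_\infty=1$ and $s\ge0$. Then $\Psi$ has a fixed point with $r_0<\|E\|_\infty<1$.
- **Critical values of distance functions** (Ferry [15], Fu [16]). Let $Z\subset\mathbb R^d$ be closed and nonempty, with $d\le3$. Call $\xi\notin Z$ *critical* if it lies in the convex hull of its nearest points in $Z$. Then the values of $d_Z$ at critical points form a Lebesgue null set.

We also need the following lemma, proved in the Appendix.

**Lemma 4.** *Let $q,\kappa>0$. There exists $\lambda_0\in(0,\sigma)$ such that, for $\lambda\in[\lambda_0,\sigma)$, no continuous functions $E,S\ge0$ on $\mathbb R^d$, with $E$ bounded, satisfy the following conditions, where $F=F[E]$ and $M=M[E]$:*
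$$\max F=F(0)=1,\qquad (\lambda+\mu_E)E=\frac{\beta FM}{M+\gamma S},\tag{21}$$
*and, for some unit vector $v$ and all $x,x'$,*
$$S(x)\le e^{q|x-x'|}S(x'),\qquad S(x+v)\le e^{-\kappa}S(x).\tag{22}$$

*Proof of Theorem 3, lower bound for $\alpha=0$.*

• 1. Choose $\rho\in(0,\ell)$ such that the level set $\{d_Z=\rho\}$ contains no critical point. Such values exist arbitrarily close to $\ell$. The distance from $\xi$ to the convex hull of its nearest points is lower semicontinuous. It therefore has a positive minimum on the compact set $\{d_Z=\rho\}\cap\overline\Pi$. By separation, there exists $\kappa_0>0$ such that each $\xi$ in this set admits a unit vector $v$ with
$$v\cdot(\zeta-\xi)\le-\kappa_0\rho\qquad\text{for every point }\zeta\in Z\text{ nearest to }\xi.\tag{23}$$

Apply Lemma 4 with $q=q_S(\sigma)$ and $\kappa=\kappa_0q_S(0)$, and fix $\lambda\in[\lambda_0,\sigma)$. Define
$$\Psi(E):=\frac{\beta}{\lambda+\mu_E}\,\frac{F[E]\,M[E]}{M[E]+\gamma S^*}.$$
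This map is completely continuous, and $\|\Psi(E)\|_\infty\le C_L\|E\|_\infty^2$. So the first condition of the fixed point theorem holds for small $r_0$.

We claim that the second condition holds for large $L$. Suppose on the contrary that
$$L_n\to\infty,\qquad E_n=\Psi(E_n)+s_n,\qquad \|E_n\|_\infty=1,\qquad s_n\ge0.$$
Denote the associated functions by $F_n,M_n,S_n^*,Q_n$.

• 2. We first show that $s_n\to0$. Otherwise $M_n\ge c$ along a subsequence. Let $d_Z(\xi_0)=\ell$. By (19), $Q_n\to1$ uniformly on $B(L_n\xi_0,R)$, for each fixed $R$. Now
$$-D_F\Delta F_n\ge(\lambda+\mu_F)\big(\mathcal N(\lambda)Q_n-1\big)F_n,$$
and $\mathcal N(\lambda)>1$. For large $n$ we thus have $-\Delta F_n\ge c'F_n$ on this ball, with $c'>0$ independent of $R$. As $F_n>0$, the first Dirichlet eigenvalue of the ball is at least $c'$. This is false for large $R$.

Hence $s_n\to0$, and consequently $c\le\|F_n\|_\infty\le C$ for large $n$.

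• 3. Let $x_n\in L_n\overline\Pi$ be a maximum point of $F_n$. We may assume $x_n/L_n\to\xi$. No subsequence of $S_n^*(x_n+\cdot)$ tends to $+\infty$ locally uniformly. Indeed, $E_n(x_n+\cdot)$ would then tend to zero locally uniformly, and $F_n(x_n)$ would tend to zero. By (19), it follows that $d_Z(\xi)\ge\rho$.

In particular, the distance from $x_n$ to $L_nZ$ tends to infinity. By (18), uniformly for $x$ at bounded distance from $x_n$,
$$\nabla\ln S_n^*(x)=q_S\int\frac{z-x}{|z-x|}\,\pi_{n,x}(dz)+o(1),\tag{24}$$
where $\pi_{n,x}$ is the probability measure proportional to $G_S(x-z)\mathbf 1_{L_n\tilde\omega_1}(z)\,dz$. So $|\nabla\ln S_n^*|\le q_S+o(1)$ there, and the previous paragraph shows that $S_n^*(x_n)$ is bounded. Along a subsequence, $S_n^*(x_n+\cdot)$ converges locally uniformly to some $S\ge0$ satisfying the first inequality of (22).

If $d_Z(\xi)>\rho$, then $S\equiv0$ by (19), and the second inequality is trivial. If $d_Z(\xi)=\rho$, then (18) and (19) show that $\pi_{n,x}\{|z-x|>L_n(\rho+\eta)\}\to0$ for every $\eta>0$. Under $\pi_{n,x}$, the point $z/L_n$ therefore concentrates on the set of points of $Z$ nearest to $\xi$. By (23) and (24), $v\cdot\nabla\ln S_n^*\le-\kappa+o(1)$. Thus (22) holds in both cases.

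• 4. Along a further subsequence, $E_n(x_n+\cdot)$ converges weakly-$*$ in $L^\infty$ to some $E$. The translates of $F_n$ and $M_n$ then converge locally uniformly to $F=F[E]$ and $M=M[E]$. We have $\max F=F(0)>0$, so $E\neq0$ and $M>0$ everywhere. We may therefore pass to the limit in $E_n=\Psi(E_n)+s_n$. After dividing $E$ and $S$ by $F(0)$, we obtain (21) and (22). This contradicts Lemma 4 and proves the claim.

• 5. For all large $L$, the map $\Psi$ thus has a fixed point $E$ with $0<\|E\|_\infty<1$. Put
$$X^*:=(E,F[E],M[E],S^*),\qquad k_L:=\frac{\theta|\omega|}{\int_\omega F[E]}.$$
Then $e^{\lambda t}X^*$ solves (1), (14) with $K=\infty$ and $k=k_L$.

Let $X^\eta$ be the solution with the actual $K$, gain $k_L$ and initial state $\eta X^*$, for small $\eta>0$. The function $X^\eta/\eta$ solves the same system with carrying capacity $K/\eta$. On bounded time intervals it is bounded uniformly in $\eta$, and its last component is at least $e^{-\mu_St}\min S^*>0$. Gronwall's lemma gives $X^\eta(t)/\eta\to e^{\lambda t}X^*$ as $\eta\to0$. Since $\lambda>0$, this excludes (11), and $k_L$ is not stabilizing.

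By Lemma 3, $k^{crit}(L)\ge k_L\ge e^{L\rho g(\lambda)-o(L)}$. Letting $\lambda\to\sigma$ and then $\rho\to\ell$ completes the proof of Theorem 3. ∎

## 6 Numerical illustration

We evaluate the formulas of Theorem 3 for the illustrative values $\beta=8$, $\nu_F=0.025$, $\mu_E=0.08$, $\mu_F=0.04$, $\mu_S=0.12$ (per day) and $D_F=D_S=400\ \mathrm{m^2}$ per day. They give $\mathcal N(0)=62.5$ and $\sigma\approx0.388$ per day.

| Model | Exponent (per metre) | Depth per factor 10 in the gain, at leading order |
|---|---|---|
| With Allee effect | $g(0)\approx0.027$ | 84 m |
| Without Allee effect | $g(\sigma)\approx0.068$ | 34 m |

*Table 2: Asymptotic growth of the critical gain with the depth of the inaccessible area.*

In this example, removing the Allee effect multiplies the exponent by about 2.5.

## 7 Conclusion

In this work, we showed that an inaccessible area never prevents feedback stabilization of model (1) in a bounded connected habitat. One trap count and releases on any set of positive measure suffice, even with impulsive releases, sparse measurements and bounded production.

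Inaccessibility shows in the gain, which grows exponentially with the distance from the accessible region to the most remote point. At this order, the shape and area of the accessible region and the dispersal of wild males play no role. This suggests placing release sites so as to minimize that distance.

The exact exponent was established for rectangular habitats in dimension at most three, constant coefficients and the law (14). For $\alpha=0$, we proved that all gains above the threshold succeed and that some gain of the threshold order fails, but not that every smaller gain fails. That question remains open, as does the exponent when trapping and release regions differ.

## Appendix: Proof of Lemma 4

Consider all solutions of (21)–(22) with $\lambda\in[0,\sigma]$. The constants below are uniform over this family. For each solution, $F$ and $M$ are positive and, with $Q=M/(M+\gamma S)$,
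$$-D_F\Delta F=(\lambda+\mu_F)\big(\mathcal N(\lambda)Q-1\big)F.\tag{A-1}$$
The coefficient of $F$ is uniformly bounded. By Harnack's inequality and elliptic estimates, the functions $F(x+\cdot)/F(x)$ are locally bounded above and below by positive constants, and are precompact in $C^1_{loc}$.

Call a point $x$ *$\delta$-good* if $Q\ge1/2$ on $B(x,1)$ and $S(x)\le\delta F(x)$. At such a point, $E\ge cF(x)$ on $B(x,1)$. Hence $M=\nu_MG_M*E\ge c_RF(x)$ on $B(x,R)$, for every $R$. With (22), this gives
$$1-Q\le\gamma S/M\le C_R\,\delta\qquad\text{on }B(x,R).\tag{A-2}$$

• 1. Suppose that $x_n$ is $\delta_n$-good for a solution with parameter $\lambda_n$, where $\delta_n\to0$ and $\lambda_n\to\lambda_\infty$. By (A-1) and (A-2), any limit $H$ of $F_n(x_n+\cdot)/F_n(x_n)$ is a positive solution on $\mathbb R^d$ of
$$-D_F\Delta H=(\lambda_\infty+\mu_F)\big(\mathcal N(\lambda_\infty)-1\big)H.$$
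The first Dirichlet eigenvalue of $B(0,R)$ tends to zero as $R\to\infty$. So $\mathcal N(\lambda_\infty)\le1$, that is, $\lambda_\infty=\sigma$. Then $H$ is positive and harmonic, and therefore $H\equiv1$.

• 2. By item 1 and (A-2), there exists $\delta_0>0$ such that every $\delta$-good point $x$ with $\delta\le\delta_0$ satisfies
$$F(x+v)\ge e^{-\kappa/2}F(x),\qquad Q\ge1/2\ \text{ on }B(x,2).$$
By (22), the point $x+v$ is then $\delta e^{-\kappa/2}$-good. By induction, $x+nv$ is $\delta e^{-n\kappa/2}$-good for every $n$. Item 1, applied to this single solution, gives $\lambda=\sigma$. Thus a solution with $\lambda<\sigma$ has no $\delta_0$-good point.

• 3. If the lemma were false, there would be solutions with $\lambda_n<\sigma$ and $\lambda_n\to\sigma$. Along a subsequence, $F_n\to H$ in $C^1_{loc}$ and $Q_n\to Q_\infty\le1$ weakly-$*$. By (A-1),
$$D_F\Delta H=(\sigma+\mu_F)(1-Q_\infty)H\ge0.$$
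As $H\le H(0)=1$, the strong maximum principle gives $H\equiv1$, and so $Q_\infty\equiv1$. Since $Q_n\le1$, it follows that $Q_n\to1$ in $L^1_{loc}$.

The bounded sequence $E_n$ then converges in $L^1_{loc}$ to a positive constant, so $M_n$ converges locally uniformly to a positive constant. On $B(0,1)$ we have $e^{-q}S_n(0)\le S_n\le e^qS_n(0)$. The convergence of $Q_n$ therefore forces $S_n(0)\to0$, and then $Q_n\to1$ uniformly on $B(0,1)$.

The origin is thus $\delta_0$-good for large $n$. This contradicts item 2 and proves Lemma 4. ∎
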